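\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title{The Willmore flow of symmetric surfaces in spheres:\\
a sharp energy threshold, and exponential\\ and generic convergence of Hopf tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmedou and Jakob proved that the Willmore flow of a Hopf torus in $\Sp^3$
converges up to reparametrization. We weaken the hypothesis and strengthen
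the conclusion. If every orbit of the symmetry group of an immersed torus in
$\Sp^3$ has at least $N$ points and its energy is at most $4\pi N$, the flow
converges smoothly, without reparametrization. The constant $4\pi N$ is sharp
for every $N\ge2$. If all orbits are infinite, the flow converges at every
energy and in every codimension. For Hopf tori the convergence is always
exponential, and for an open dense set of profiles the limit covers a
Clifford torus. Convergence to the Hopf double cover of the Clifford torus
persists, up to M\"obius transformations, under perturbations with no symmetry.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected surface and
$F\colon\Sigma\to\Sp^n\subset\R^{n+1}$, $n\ge3$, a smooth immersion. We compute
the second fundamental form $A$, its trace $H$ and its trace-free part
$A^\circ$ in $\R^{n+1}$. The Willmore energy and the Willmore flow are
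\[
 \W(F)=\frac14\int_\Sigma|H|^2\dd\mu,\qquad
 \partial_tF_t=-G_{F_t},\qquad
 G_F=\nabla_{L^2}\W(F)=\tfrac12\bigl(\Delta^\perp H+Q(A^\circ)H\bigr).
\]
Both $\W$ and $G$ agree with their intrinsic versions in $\Sp^n$; the
computation in \cite[Lemma~3.1]{AJ} works for every $n$. By uniqueness the flow
stays in $\Sp^n$ and is the Willmore flow of the sphere. We say that the flow
\emph{converges} if it exists for all time and the maps $F_t$ themselves, with
no reparametrization, converge in $C^\infty$ to an immersion $F_\infty$. The
limit is then Willmore.

Let $\Pi\colon\Sp^3\to\Sp^2$ be the Hopf map. For a regular closed curve
$\gamma\colon\Sp^1\to\Sp^2$ put $M_\gamma=\{(b,q):\gamma(b)=\Pi(q)\}$ and
$X_\gamma(b,q)=q$. A \emph{Hopf immersion} of degree $d$ with profile $\gamma$
is the composition of $X_\gamma$ with a $d$-sheeted covering
$\Sigma\to M_\gamma$. Its energy is $d\pi\E(\gamma)$, where
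$\E(\gamma)=\int(1+k^2)\dd s$ and $k$ is the geodesic curvature \cite{P}.

\subsection*{Previous results}

Kuwert and Sch\"atzle \cite{KS3} proved convergence up to reparametrization for
spheres in $\R^3$ with $\W\le8\pi$, and Blatt \cite{Bl} showed that $8\pi$ is
sharp. Dall'Acqua, M\"uller, Sch\"atzle and Spener \cite{DMSS} found the same
sharp threshold for tori of revolution in $\R^3$. For Hopf tori, Jakob
\cite{J1,J2} proved global existence, subconvergence, and convergence up to
reparametrization below $4\pi^2$.

The best result we know at arbitrary energy is the main theorem of Ahmedou and
Jakob \cite[Theorem~1.1]{AJ}: the flow of every Hopf immersion converges up to
time-dependent reparametrizations. Their general decay rate depends on an
undetermined \L ojasiewicz exponent and may be only polynomial. They obtain an
exponential rate when the limiting profile is a covered great circle. They also
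show that the $m$-fold great circles attract all nearby profiles exactly for
$m\le3$ \cite[Theorems~1.2--1.4]{AJ}. Their later paper \cite{AJ2} concerns a
different flow, the M\"obius-invariant one. The critical points of $\E$ and
their variational stability were determined by Langer and Singer \cite{LS2}.

\subsection*{New results}

Call $R\in O(n+1)$ a \emph{symmetry} of $F$ if $R\circ F=F\circ\phi$ for a
diffeomorphism $\phi$ of $\Sigma$. The symmetries form a group. Let
$N(F)\in\mathbb N\cup\{\infty\}$ be the least number of points in an orbit of
this group on $\Sp^n$. Let $\varepsilon_0=\varepsilon_0(n)>0$ be the
Kuwert--Sch\"atzle constant recalled in Section~\ref{sec:conv}.

\begin{main}\label{A}
Let $F_0\colon\Sigma\to\Sp^n$ be a smooth immersion and $N=N(F_0)$. Assume one
of the following.
\begin{enumerate}
\item[(a)] $N=\infty$ or, more generally,
 $4\W(F_0)-4\pi\chi(\Sigma)\le\varepsilon_0N$.
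\item[(b)] $n=3$, $\Sigma$ is orientable, and
 $\W(F_0)\le4\pi N+2\pi\chi(\Sigma)$.
\end{enumerate}
Then the Willmore flow of $F_0$ converges, and
$\int_0^\infty\|\partial_tF_t\|_{C^l}\dd t<\infty$ for every $l$.
\end{main}

If a nowhere vanishing Killing field of $\Sp^n$ is tangent to $F_0$, its flow
consists of symmetries, so $N=\infty$. Thus (a) covers, at every energy, all
tori invariant under $(z,w)\mapsto(e^{ip\vartheta}z,e^{iq\vartheta}w)$ with
$pq\ne0$, and their analogues in higher codimension. Hopf immersions are the
case $p=q=1$. Part (b) needs no continuous symmetry. For example, up to energy
$4\pi N$ the Hopf circle can be replaced by its subgroup of order $N$. For
$N=1$ and $\chi=2$ the bound is the number $8\pi$ of \cite{KS3}.

\begin{main}\label{B}
For every $N\ge2$ and $\epsilon>0$ there is an immersed torus of revolution
$F_0$ in $\Sp^3\subset\mathbb C^2$ with the symmetry $x\mapsto e^{2\pi i/N}x$
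and with $\W(F_0)<4\pi N+\epsilon$, whose flow concentrates curvature in finite
or infinite time. This flow does not converge, even up to reparametrization.
\end{main}

So the threshold in (b) is sharp for tori, for every $N\ge2$. It also follows
that a circle subgroup of $SO(4)$ forces convergence at all energies if and
only if it has no fixed point on $\Sp^3$.

Call a profile \emph{even} if its Frenet frame is null-homotopic in $SO(3)$.
An $m$-fold great circle is even exactly when $m$ is even.

\begin{main}\label{C}
Let $F_0$ be a Hopf immersion with profile $\gamma_0$, of any degree $d$ and
any energy.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\|F_t-F_\infty\|_{C^l}\le C_le^{-ct}$ for
all $l$. The \L ojasiewicz exponent of $\E$ is $1/2$ at every closed critical
curve.
\item[(ii)] For $\gamma_0$ in a $C^\infty$-open and dense set $\mathcal U$ of
regular closed curves, the limiting profile is a great circle traversed
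$m\in\{1,2,3\}$ times, with $m=2$ exactly when $\gamma_0$ is even. Thus
$F_\infty$ covers a Clifford torus $dm$ times.
\end{enumerate}
\end{main}

In the proof we compute the nullity and Morse index of every non-geodesic
closed critical curve of $\E$ (Proposition~\ref{spectrum}). Finally, let $X_2$
be the degree-one Hopf immersion over a twice-traversed great circle.

\begin{main}\label{D}
The set of immersed tori in $\Sp^3$ whose flow converges to a reparametrized
M\"obius image of $X_2$ is $C^\infty$-open in the space of all immersions, and
all these flows converge exponentially. The set contains every degree-one Hopf
immersion whose profile is even and lies in $\mathcal U$.
\end{main}

\paragraph{Sources of the methods.}
That curvature concentration spreads along orbits is used for surfaces of
revolution in \cite{Bl,DMSS}. The turning-number obstruction behind the case
$N=2$ of Theorem~\ref{B} is that of \cite{Bl,MSp,DMSS}. Lemma~\ref{trap} is a
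form of Simon's argument \cite{Si}, with an interpolation device also used for
the K\"ahler--Ricci flow in \cite{SW}. Combining an invariant cone with backward
uniqueness is classical in parabolic dynamics; compare \cite{He}. We use without
further comment that smooth solutions depend smoothly on their initial data on
compact time intervals.

\section{Convergence without reparametrization}\label{sec:conv}

The Gauss equation and Gauss--Bonnet give
\begin{equation}\label{GB}
 \int|A|^2\dd\mu=4\W-4\pi\chi(\Sigma),\qquad
 \int|A^\circ|^2\dd\mu=2\W-4\pi\chi(\Sigma).
\end{equation}
In $\Sp^n$ we have $|H|\ge2$, so the area is at most $\W$. Put
\[
 \varkappa(F,\rho)=\sup_{x\in\R^{n+1}}\int_{F^{-1}(B_\rho(x))}|A|^2\dd\mu .
\]
We use four known results. In them $(F_t)_{0\le t<T_{\max}}$ is a maximal
Willmore flow, and $\varepsilon_0,c_0>0$ depend only on $n$. We say that the
flow \emph{concentrates curvature} if
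$\sup_t\varkappa(F_t,\rho)>\varepsilon_0$ for every $\rho>0$.

\begin{enumerate}
\item[(K1)] If $\varkappa(F_t,\rho)\le\varepsilon_0$, then
$T_{\max}\ge t+c_0\rho^4$. If this bound on $\varkappa$ holds throughout
$[t-1,t]$, then $\|\nabla^mA_{F_t}\|_\infty\le C(n,m,\rho)$ for all $m$
(\cite[Theorem~1.2]{KS2}, \cite[Theorem~3.5]{KS1}).

\item[(K2)] If the flow concentrates curvature, there are $t_j\to T_{\max}$,
$r_j\to0$ and $x_j\in\R^{n+1}$ such that $r_j^{-1}(F_{t_j}-x_j)$ converges,
after reparametrization, smoothly on compact sets to a proper Willmore
immersion with $A\not\equiv0$ \cite[\S4]{KS1}. This limit has no compact
component \cite{CFS}.

\item[(K3)] A sequence of immersions $\Sigma\to\Sp^n$ with bounded area and
uniform bounds on each $\|\nabla^mA\|_\infty$ subconverges smoothly, after
reparametrization, to an immersion \cite{Bre}.

\item[(K4)] For each Willmore immersion $F_*$ there are $\theta\in(0,\frac12]$
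and $C$ such that $|\W(F)-\W(F_*)|^{1-\theta}\le C\|G_F\|_{L^2}$ for all $F$ in
a $C^4$-neighbourhood of $F_*$ \cite[Theorem~3.1]{CFS}.
\end{enumerate}

\begin{lemma}\label{trap}
Let $F_*$ be Willmore, $l\ge4$, and let $\delta>0$ be small in terms of $F_*$.
Let $\mathcal B$ be the open $C^l$-ball of radius $\delta$ about $F_*$. For each
$\rho>0$ there are $\delta'\in(0,\delta)$ and $C$ with the following property.
Suppose that a maximal flow satisfies, for some $t_0\in[1,T_{\max})$,
\begin{enumerate}
\item[(1)] $\varkappa(F_t,\rho)\le\varepsilon_0$ on $[t_0-1,t_0]$, and
 $\|F_{t_0}-F_*\|_{C^l}<\delta'$;
\item[(2)] $e(t):=\W(F_t)-\W(F_*)\ge0$ whenever $F_t\in\mathcal B$.
\end{enumerate}
Then $T_{\max}=\infty$, and for all $t\ge t_0$ we have $F_t\in\mathcal B$ and
\begin{equation}\label{tail}
 \int_t^\infty\|\partial_sF_s\|_{C^l}\dd s\le Ce(t)^{\theta/2}.
\end{equation}
\end{lemma}

\begin{proof}
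For small $\delta$, (K4) holds on $\mathcal B$, the induced metrics are
uniformly equivalent, and their Christoffel symbols are bounded in $C^{l-2}$.
After decreasing $\rho$ we also have $\varkappa(\cdot,\rho)\le\varepsilon_0$ on
$\mathcal B$. Let $[t_0,t_1)$ be the maximal interval on which
$F_t\in\mathcal B$. By (K1), each $\nabla^mA$ is bounded there by a constant
independent of the flow.

Regard $G=G_{F_t}$ as an $\R^{n+1}$-valued function, and let $D$ be the
Levi-Civita derivative of the induced metric. Each $D^mG$ is a polynomial in
$\mathrm dF$, $A$ and the covariant derivatives of $A$, so it is bounded.
Integration by parts gives
$\|D^mG\|_2^2\le\sqrt2\,\|D^{m-1}G\|_2\|D^{m+1}G\|_2$, and hence
\[
 \|D^mG\|_2\le C\|G\|_2^{1-m/M}\|D^MG\|_2^{m/M}\qquad(0\le m\le M).
\]
By Kato's inequality and the equivalence of the metrics, the Sobolev embedding
$W^{2,2}\subset L^\infty$ holds for tensors with a uniform constant. Using the
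bound on the Christoffel symbols and taking $M$ large, we get for every
$\beta\in(0,1)$
\[
 \|G\|_{C^l}\le C\sum_{m\le l+2}\|D^mG\|_2\le C_\beta\|G\|_2^\beta .
\]

Define $\beta\in[\frac12,1)$ by $(2-\beta)(1-\theta)=1-\theta/2$. Where $e>0$,
the identity $e'=-\|G\|_2^2$ and (K4) give
\[
 \|G\|_2^\beta=-e'\,\|G\|_2^{\beta-2}\le-Ce'\,e^{\theta/2-1}.
\]
If $e$ vanishes at a time in $[t_0,t_1)$, then by (2) the flow is stationary
from that time on. In either case
$\int_t^{t_1}\|\partial_sF_s\|_{C^l}\dd s\le Ce(t)^{\theta/2}$.

Choose $\delta'$ so small that (1) forces
$\delta'+Ce(t_0)^{\theta/2}\le\delta/2$. Then $F_t$ stays within $\delta/2$ of
$F_*$, so $t_1=T_{\max}$. By (K1), $T_{\max}=\infty$.
\end{proof}

\begin{proposition}\label{conv}
A flow that does not concentrate curvature converges. Moreover, with
$e(t)=\W(F_t)-\W(F_\infty)$, estimate \eqref{tail} holds for each $l$ and all
large $t$, with $\theta$ independent of $l$.
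\end{proposition}

\begin{proof}
By (K1) the flow is global and each $\nabla^mA$ is bounded. Since
$\int_0^\infty\|G\|_2^2\dd t<\infty$, there are times $t_j\to\infty$ with
$\|G_{F_{t_j}}\|_2\to0$. By (K3) we may assume that
$F_{t_j}\circ\phi_j\to F_*$ smoothly, for some diffeomorphisms $\phi_j$. Then
$F_*$ is Willmore and $\W(F_t)\downarrow\W(F_*)$.

Given $l\ge4$, fix one large $j$ and apply Lemma~\ref{trap} to the flow
$t\mapsto F_t\circ\phi_j$, with $t_0=t_j$. Since $\phi_j$ does not depend on
$t$, estimate \eqref{tail} holds for $F_t$ with a different constant, and $F_t$
converges in $C^l$ to an immersion.
\end{proof}

\begin{corollary}\label{nearby}
Suppose that $F_t$ converges to $F_*$, and let $\mathcal B$ be as in
Lemma~\ref{trap}. There are a time $t_0$ and a $C^\infty$-neighbourhood of
$F_0$ such that every flow which starts in this neighbourhood and satisfies (2)
stays in $\mathcal B$ for $t\ge t_0$ and converges.
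\end{corollary}

\begin{proof}
Choose $\rho$ with $\varkappa(\cdot,\rho)\le\varepsilon_0$ on $\mathcal B$.
Then choose $t_0$ with $\|F_t-F_*\|_{C^l}<\delta'$ on $[t_0-1,t_0]$. This
inequality persists for nearby initial data. Apply Lemma~\ref{trap} and
Proposition~\ref{conv}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The sharp constant comes from the trace-free curvature of a blow-up. The
catenoid gives equality in the next lemma.

\begin{lemma}\label{gap}
Let $f$ be a proper Willmore immersion of a connected, orientable, noncompact
surface into $\R^3$ with $0<\int|A|^2\dd\mu<\infty$. Then
$\int|A^\circ|^2\dd\mu\ge8\pi$.
\end{lemma}

\begin{proof}
The surface is complete. By theorems of Huber, White \cite{Wh} and
M\"uller--\v Sver\'ak \cite[\S4]{MS}, it is conformally a closed surface $S$
with finitely many punctures. The ends have multiplicities $m_i\ge1$, the area
in $B_R$ is asymptotic to $\pi R^2\sum m_i$, and the Gauss curvature satisfies
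\[
 \int K\dd\mu=2\pi\Bigl(\chi(S)-\sum_i(m_i+1)\Bigr)\in4\pi\Z .
\]
In particular $\int K\le0$.

Suppose that $\int|A^\circ|^2=2\W(f)-2\int K$ is less than $8\pi$. Then
$\int K=0$ and $\W(f)<4\pi$. So $S$ is a sphere and there is a single end, of
multiplicity one. By the monotonicity formula $f$ is embedded.

By \cite[Lemma~4.1]{KS3}, a noncompact Willmore surface in $\R^3$ with
$\int|A|^2<\infty$ and area ratio less than $2$ at infinity becomes a smooth
closed Willmore surface after inversion in a point off the surface, and its
energy increases by $4\pi$. We obtain a Willmore sphere of energy less than
$8\pi$. It is round by Bryant's classification \cite{Bry}. Hence $f$ is a
plane, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{conv} it suffices to exclude concentration. By uniqueness,
$R\circ F_0=F_0\circ\phi$ implies $R\circ F_t=F_t\circ\phi$ for all $t$.

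Fix a finite $N'\le N$. For each $x\in\Sp^n$ there are symmetries
$R_1,\dots,R_{N'}$ such that the points $R_ix$ are distinct. The same symmetries
work for points near $x$. By compactness there is $\rho>0$ such that, for every
$x\in\Sp^n$, some $N'$ symmetric images of $B_{2\rho}(x)$ are pairwise disjoint.
Any ball $B$ of radius $\rho$ that meets $\Sp^n$ lies in such a ball
$B_{2\rho}(x)$. Hence \eqref{GB} gives
\begin{equation}\label{orbit}
 \int_{F_t^{-1}(B)}|A|^2\dd\mu\le\frac{4\W(F_t)-4\pi\chi}{N'},\qquad
 \int_{F_t^{-1}(B)}|A^\circ|^2\dd\mu\le\frac{2\W(F_t)-4\pi\chi}{N'} .
\end{equation}
In case (a) we can choose $N'$ so that the first bound is at most
$\varepsilon_0$ for all $t$. This proves (a).

In case (b) we may assume that $N<\infty$ and that $F_0$ is not stationary. Take
$N'=N$. The energy drops strictly at the start, so for some $\sigma>0$ the
second bound in \eqref{orbit} is at most $8\pi-\sigma$ for all $t$ near
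$T_{\max}$.

Suppose that the flow concentrates curvature, and let $f$ be a nonflat component
of the limit in (K2). The spheres $r_j^{-1}(\Sp^3-x_j)$ meet a fixed ball and
their radii tend to infinity. They therefore subconverge to a hyperplane of
$\R^4$, which contains the image of $f$. The domain of $f$ is orientable,
because each of its relatively compact open subsets embeds in $\Sigma$. By scale
invariance, \eqref{orbit} and $r_j\to0$, the immersion $f$ satisfies
$\int|A|^2<\infty$ and $\int|A^\circ|^2\le8\pi-\sigma$. This contradicts
Lemma~\ref{gap}.
\end{proof}

\section{Sharpness: proof of Theorem~\ref{B}}

The hemisphere $\mathbb H=\{(z,h)\in\mathbb C\times(0,\infty):|z|^2+h^2=1\}$
with the metric $h^{-2}g_{\Sp^2}$ is a hyperbolic plane. A regular closed curve
$c=(z,h)$ in $\mathbb H$, with hyperbolic curvature $\kappa$, defines the torus
\[
 F_c(s,\varphi)=\bigl(z(s),h(s)e^{i\varphi}\bigr).
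\]
The round metric of $\Sp^3$ is $h^2(g_{\mathbb H}+\mathrm d\varphi^2)$. So the
conformal invariance of $|A^\circ|^2\dd\mu$ and \eqref{GB} give the classical
formula
\[
 \W(F_c)=\tfrac\pi2\,\mathcal K(c),\qquad \mathcal K(c)=\int\kappa^2\dd s .
\]
If $F_c$ is Willmore, then $c$ is critical for $\mathcal K$, that is,
$2\kappa''+\kappa^3-2\kappa=0$.

Langer and Singer \cite{LS1} proved that the closed solutions are of two kinds.
\begin{itemize}
\item The $m$-fold circles with $\kappa^2=2$. They have $\mathcal K=4\pi m$ and
turning number $\pm m$.
\item The orbit-like curves, whose curvature is nonconstant and nowhere zero. Up
to congruence there is one for each pair of positive integers $(m,p)$ with
$\frac12<\frac mp<\frac1{\sqrt2}$, where $p$ is the number of periods of
$\kappa$. In particular $p\ge3$, and there are finitely many for each $p$.
\end{itemize}
On an orbit-like curve, $U=\kappa^2$ satisfies $U'^2=U\,(r^2-(U-2)^2)$ for some
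$r\in(0,2)$. Writing $U=2+r\cos\vartheta$, we see that one period contributes
\begin{equation}\label{eight}
 \int_0^{2\pi}\sqrt{2+r\cos\vartheta}\dd\vartheta>8
\end{equation}
to $\mathcal K$. Indeed, this integral is even and strictly concave in
$r\in[-2,2]$, and equals $8$ at $r=2$.

\paragraph{The initial curves.}
Identify $\mathbb H$ with the Poincar\'e disc centred at $z=0$, and take a
regular ideal $N$-gon with this centre. For $N=2$ this is a diameter traversed
twice. Near a vertex use half-plane coordinates $(x,y)$ in which the vertex is
the origin and the diameter through it is $\{x=0\}$. For small $y$ the two sides
are graphs $x=\pm\sigma(y)$, where $\sigma\ge0$ is smooth and $\sigma(y)=O(y^2)$.

The catenary $y=\lambda\cosh(x/\lambda)$ has $\kappa=2\operatorname{sech}s$ in
hyperbolic arclength, so $\int\kappa^2\dd s=8$. Let $\zeta\colon\R\to[0,1]$ be
smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Replace the
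parts of the two graphs below $y=2\sqrt\lambda$ by the smooth arc
$x=\pm f_\lambda(y)$, $y\ge\lambda$, where
\[
 f_\lambda(y)=\zeta(y/\sqrt\lambda)\,\lambda\operatorname{arcosh}(y/\lambda)
 -\bigl(1-\zeta(y/\sqrt\lambda)\bigr)\sigma(y).
\]
Dilations are hyperbolic isometries, and
$\lambda^{-1/2}f_\lambda(\sqrt\lambda\,\cdot)\to0$ in $C^2([1,2])$ as
$\lambda\to0$. Since $\{x=0\}$ is a geodesic, the transition region contributes
$o(1)$ to $\mathcal K$. The whole arc thus contributes $8+o(1)$.

For $N\ge3$, make the same replacement at all vertices. This gives a closed
curve $c$, parametrized on $\R/2\pi\Z$ so that
$z(s+2\pi/N)=e^{2\pi i/N}z(s)$. With the opposite sign in front of the
$\sigma$-term, the curve would be embedded and have turning number $1$. Our sign
crosses the two strands, so at each vertex the tangent turns by $-\pi$ instead
of $+\pi$. Thus $c$ has turning number $1-N$.

For $N=2$, make the replacement at one vertex. Parametrize the resulting loop
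from the centre back to the centre on $[0,\pi]$, with $z$ affine near the
endpoints, and set $z(-s)=-z(s)$. This closed curve is smooth. Its Euclidean
curvature is odd in $s$, so its turning number is $0$.

In both cases $\W(F_c)\to4\pi N$ as $\lambda\to0$, and multiplication by
$e^{2\pi i/N}$ is a symmetry of $F_c$.

\paragraph{The flow concentrates.}
Suppose it does not. Then it converges, by Proposition~\ref{conv}. Each relation
$R\circ F_0=F_0\circ\phi$ then holds for $F_t$, $0\le t\le\infty$, with the same
$\phi$. Applied to rotations and conjugation of the second complex coordinate,
this gives $F_t=(z_t(s),h_t(s)e^{i\varphi})$ with $h_t$ real. Since $F_t$ is an
immersion, $h_t$ has no zero, so $h_t>0$. Hence $F_\infty=F_{c_\infty}$, where
$c_\infty$ is critical, has the turning number of $c$, and satisfies
$\mathcal K(c_\infty)\le\mathcal K(c)$.

If $N=2$, the turning number excludes circles. So $\mathcal K(c_\infty)>24$, by
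\eqref{eight} and $p\ge3$.

If $N\ge3$ and $c_\infty$ is a circle, then
$\mathcal K(c_\infty)=4\pi(N-1)>8N$. If $N\ge3$ and $c_\infty$ is orbit-like,
its rotational symmetry forces $N$ to divide $p$. By \eqref{eight}, either
$\mathcal K(c_\infty)>16N$, or $c_\infty$ is one of finitely many curves with
$p=N$, each of which has $\mathcal K>8N$.

In all cases $\mathcal K(c)\ge8N+\epsilon_N$, with $\epsilon_N>0$ independent of
$\lambda$. This is false for small $\lambda$, so the flow concentrates
curvature. A global flow that converges smoothly up to reparametrization does
not concentrate curvature. This proves Theorem~\ref{B}. \qed

\section{Exponential convergence of Hopf tori}

For a curve $\gamma$ in $\Sp^2$ let a prime denote the arclength derivative, and
put $T=\gamma'$ and $\nu=\gamma\times T$. Then $T'=-\gamma+k\nu$, $\nu'=-kT$ and
$\nabla\E=(2k''+k^3+k)\nu$.

We use the Hopf reduction \cite[Propositions~2.2 and~3.2]{AJ}. If $F_0$ is a
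Hopf immersion of degree $d$, then so is $F_t$, and there are submersions
$u_t\colon\Sigma\to\Sp^1$, smooth in $t$, with
\begin{equation}\label{reduction}
 \Pi\circ F_t=\gamma_t\circ u_t,\qquad
 \partial_t\gamma_t=-4\nabla\E(\gamma_t),\qquad
 D\Pi(G_{F_t})=4\nabla\E(\gamma_t)\circ u_t .
\end{equation}
Differentiating the first identity in $t$ and using the other two gives
$u_t=u_0$. So Theorem~\ref{A} shows that $\gamma_t$ converges smoothly to a
curve $\gamma_\infty$. This curve is regular, because $F_\infty$ is an immersion
and $\ker D\Pi$ is one-dimensional. It is critical for $\E$.

\subsection{The Jacobi operator}

Under a variation with velocity $u\nu$ one has
$\delta(\mathrm ds)=-ku\dd s$ and $\delta k=u''+(1+k^2)u$. Hence
$\delta(k'')=(\delta k)''+(kk'u)'+kk''u$. So, along any curve, the variation of
$2k''+k^3+k$ is
\begin{equation}\label{L}
 Lu=2u''''+\bigl((5k^2+3)u'\bigr)'+\bigl(6k'^2+8kk''+3k^4+4k^2+1\bigr)u .
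\end{equation}
At a critical curve, $L$ is the Jacobi operator of $\E$, and the last
coefficient equals $6k'^2+1-k^4$. The rotation field $e\times\gamma$,
$e\in\R^3$, has normal component $-\langle e,T\rangle$. So at a critical curve
the coordinates $T_1,T_2,T_3$ of $T$ solve $Lu=0$.

On the $m$-fold great circle, $L=(2\partial_s^2+1)(\partial_s^2+1)$ acts on
$\R/2\pi m\Z$. Since $\sqrt2$ is irrational, the kernel is spanned by $\cos s$
and $\sin s$, which come from rotations. There is a negative eigenvalue exactly
when $(m/\sqrt2,m)$ contains an integer, that is, when $m\ge4$. These facts are
in \cite[Lemma~5.1]{AJ}.

We now treat all other critical curves. Their classification and their
instability go back to \cite{LS2}; see also \cite{J1}. We rederive both, since
we need the formulas.

\begin{proposition}\label{spectrum}
Up to rotations and reparametrizations, the non-geodesic closed critical curves
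of $\E$ are curves $\eta_{p,j}$ indexed by all pairs of positive integers with
$\sqrt2<j/p<2$, where $p$ is the number of periods of $k$. For each of them:
\begin{enumerate}
\item[(a)] $\E(\eta_{p,j})\ge2\sqrt2\,\pi p$;
\item[(b)] $\ker L$ is the three-dimensional space spanned by $T_1,T_2,T_3$;
\item[(c)] $L$ has exactly $2(j-p)-1\ge1$ negative eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Integration.} Up to a shift of $s$, a nonzero solution of $2k''+k^3+k=0$
has $k(0)=a>0$ and $k'(0)=0$. It satisfies
\[
 4k'^2+(1+k^2)^2=\mu^2,\qquad \mu=1+a^2 .
\]
It has a least period $P(a)$, and $k(s+P/2)=-k(s)$. Let
$\eta_a\colon\R\to\Sp^2$ be a unit-speed curve with this curvature. By the
Frenet equations the vector
\[
 J=2k\,\eta_a+2k'\,T+(1-k^2)\,\nu
\]
is constant, and $|J|=\mu$. Position $\eta_a$, smoothly in $a$, so that
$J=\mu e_3$. Since $T\times T'=\nu+k\eta_a$ has third component $(1+k^2)/\mu$,
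we obtain
\begin{equation}\label{T}
 T_3=\frac{2k'}\mu,\qquad T_1+iT_2=\frac{1+k^2}\mu\,e^{i\psi},\qquad
 \psi'=\frac\mu{1+k^2}.
\end{equation}

The shift by $P$ acts on $\eta_a$ as a rotation that fixes $J$. Thus
\begin{equation}\label{mono}
 \eta_a(s+P(a))=R_{\Theta(a)}\,\eta_a(s),\qquad \Theta(a)=\int_0^P\psi'\dd s,
\end{equation}
where $R_\Theta$ is the rotation about $e_3$ through the angle $\Theta$. On a
quarter period substitute $1+k^2=\mu/Z$, where $Z=1+a^2\sin^2\vartheta$ and
$0\le\vartheta\le\pi/2$. Then $\mathrm ds=2\,(Z(Z+1))^{-1/2}\dd\vartheta$, so
\[
 \Theta(a)=8\int_0^{\pi/2}
 \sqrt{\frac{1+a^2\sin^2\vartheta}{2+a^2\sin^2\vartheta}}\dd\vartheta .
\]
Hence $\Theta'(a)>0$ for $a>0$, and $\Theta$ maps $(0,\infty)$ onto
$(2\sqrt2\,\pi,4\pi)$. The curve closes after $p$ periods exactly when
$p\Theta=2\pi j$ for an integer $j$. This is the classification.

\emph{Proof of (a).} We have $Z+1\le2Z$ and
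$\int_0^{\pi/2}Z^{-1}\dd\vartheta=\pi/(2\sqrt\mu)$. By Cauchy--Schwarz, the
energy of one period is
\[
 8\mu\int_0^{\pi/2}Z^{-3/2}(Z+1)^{-1/2}\dd\vartheta
 \ge\frac{8\mu}{\sqrt2}\int_0^{\pi/2}Z^{-2}\dd\vartheta\ge2\sqrt2\,\pi .
\]

\emph{Proof of (b).} Consider $Lu=0$ as an ODE on $\R$. Its solution space is
four-dimensional and is preserved by the shift $Su(s)=u(s+P/2)$. By \eqref{T},
the solutions $T_3$ and $T_1\pm iT_2$ are eigenvectors of $S$ with eigenvalues
$-1$ and $e^{\pm i\Theta/2}$. The last two are not real, since
$\sqrt2\,\pi<\Theta/2<2\pi$. So $T_1,T_2,T_3$ are independent.

A fourth solution is $u_a=\langle\partial_a\eta_a,\nu\rangle$. Differentiate
\eqref{mono} in $a$ and take normal components:
\[
 u_a(s+P)=u_a(s)-\Theta'(a)\,T_3(s).
\]
Since $\Theta'(a)\ne0$, the function $u_a$ is unbounded. Every periodic solution
therefore lies in the span of the $T_i$, which proves (b).

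The same identity shows that the fourth eigenvalue of $S$ is $\pm1$. It must be
$-1$. Otherwise $S$ would have four distinct eigenvalues of modulus one, and all
solutions would be bounded.

\emph{Proof of (c).} We use Bott's method of twisted boundary conditions. Let
$\iota_a(\xi)$ be the number of negative eigenvalues of $L$ on complex functions
with $Su=e^{i\xi}u$. The eigenvalues of this self-adjoint problem are continuous
in $(a,\xi)\in[0,\infty)\times\R$, where for $a=0$ we take $k=0$ and
$P=\Theta=2\sqrt2\,\pi$. Put $\xi_0(a)=2\pi-\Theta(a)/2\in(0,\pi)$. By the proof
of (b), and directly for $a=0$, zero is an eigenvalue only when
$\xi\equiv\pi$ or $\xi\equiv\pm\xi_0(a)$ modulo $2\pi$.

For $a=0$ the eigenfunction $e^{i\omega s}$ has $\xi\equiv\sqrt2\,\pi\omega$.
Its eigenvalue is negative exactly when $1/\sqrt2<|\omega|<1$. By continuity,
for every $a$,
\[
 \iota_a=0\ \text{ on }(-\xi_0,\xi_0),\qquad
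 \iota_a=1\ \text{ on }(\xi_0,\pi)\cup(\pi,2\pi-\xi_0).
\]
Lower semicontinuity of the index gives $\iota_a(\pm\xi_0)=0$ and
$\iota_a(\pi)\le1$.

Now $Sk=-k$, and \eqref{L} gives $Lk=10kk'^2-2k^3-2k^5$. Over a half period,
$\int(k^4+k^6)=-2\int k^3k''=6\int k^2k'^2$. Therefore
\[
 \int k\,Lk\dd s=-2\int k^2k'^2\dd s<0,
\]
and $\iota_a(\pi)=1$ for $a>0$.

The functions on $\eta_{p,j}$ split into the eigenspaces of $S$ with
$\xi=\pi l/p$, $0\le l<2p$. Since $\xi_0=\pi(2p-j)/p$, the index is the number
of integers $l$ with $2p-j<l<j$. This number is $2(j-p)-1$.
\end{proof}

\subsection{The gradient inequality}

The next lemma is the standard Morse--Bott argument; compare
\cite[Lemma~5.2]{AJ}.

\begin{lemma}\label{MB}
Let $(\mathcal F,\mathcal G)$ be either $\E$ with the group $SO(3)$, or $\W$ on
tori in $\Sp^3$ with the M\"obius group. Let $f_*$ be a critical immersion with
Jacobi operator $L$. Suppose that every element of $\ker L$ is the normal
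component of a field in the Lie algebra of $\mathcal G$. Then, for all $f$ in a
$C^\infty$-neighbourhood of $f_*$:
\begin{enumerate}
\item[(a)] $|\mathcal F(f)-\mathcal F(f_*)|\le C\|\nabla\mathcal F(f)\|_2^2$;
\item[(b)] if $f$ is critical, it is a reparametrization of $g\circ f_*$ for
 some $g\in\mathcal G$;
\item[(c)] if $L\ge0$, then $\mathcal F(f)\ge\mathcal F(f_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $f$ near $f_*$ is a reparametrization of a normal graph
$\exp_{f_*}(w(f)\nu)$. Choose a subspace $\mathfrak v$ of the Lie algebra that
is mapped isomorphically onto $\ker L$ by taking normal components. Consider the
map that sends $\alpha\in\mathfrak v$ to the $L^2$-projection of
$w(e^\alpha\circ f)$ onto $\ker L$. For $f=f_*$ it vanishes at $0$ and has
invertible derivative there. By the implicit function theorem, for each $f$ near
$f_*$ there is $g$ near the identity such that $w=w(g\circ f)$ is orthogonal to
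$\ker L$ and small in $C^4$.

The gradient at a graph is a smooth function of the $4$-jet of $w$. So it
differs from $Lw$ by at most $C\|w\|_{C^4}\|w\|_{H^4}$ in $L^2$. On
$(\ker L)^\perp$ we have the elliptic estimate $\|w\|_{H^4}\le C\|Lw\|_2$.
Absorbing the error gives
\[
 \|w\|_{H^4}\le C\|\nabla\mathcal F(g\circ f)\|_2\le C\|\nabla\mathcal F(f)\|_2 .
\]
The last step holds because $g$ multiplies the length of the gradient and the
measure by powers of its conformal factor. This proves (b). Taylor's formula
gives
\[
 \mathcal F(f)-\mathcal F(f_*)=\tfrac12\langle Lw,w\rangle
 +O\bigl(\|w\|_{C^2}\|w\|_{H^2}^2\bigr),
\]
which proves (a). If $L\ge0$, then $\langle Lw,w\rangle\ge c\|w\|_{H^2}^2$ on
$(\ker L)^\perp$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
By Proposition~\ref{spectrum}(b) and the discussion of great circles,
Lemma~\ref{MB}(a) holds at every closed critical curve. This is the
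\L ojasiewicz inequality with exponent $1/2$. By \eqref{reduction},
$e(t)=d\pi(\E(\gamma_t)-\E(\gamma_\infty))$ satisfies
$e'=-4d\pi\|\nabla\E(\gamma_t)\|_2^2\le-ce$ for large $t$. So $e$ decays
exponentially. Now apply \eqref{tail}, as stated in Proposition~\ref{conv}.
\end{proof}

\section{The generic limit: proof of Theorem~\ref{C}(ii)}

Put $E_\infty(\gamma_0)=\inf_t\E(\gamma_t)=\E(\gamma_\infty)$. As an infimum of
continuous functions, $E_\infty$ is upper semicontinuous. By
Proposition~\ref{spectrum}(a) it takes only finitely many values below any given
bound. So it attains its minimum on any nonempty open set, and it does so on an
open subset. The set $\mathcal U$ on which $E_\infty$ is locally constant is
therefore open and dense.

Let $\gamma_0\in\mathcal U$, and let $L$ be the Jacobi operator of
$\gamma_\infty$. We show that $L\ge0$. By Proposition~\ref{spectrum}(c), this
makes $\gamma_\infty$ a great circle covered at most three times. The flow is a
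regular homotopy and so preserves parity, and the theorem follows.

Suppose instead that $L$ has a negative eigenvalue. For $v\in C^\infty(\Sp^1)$
let $\gamma_t^\epsilon$ be the profile flow starting at
$\exp_{\gamma_0}(\epsilon v\nu)$.

\paragraph{Step 1: the perturbed flows stay near $\gamma_\infty$.}
Transport $F_0$ horizontally along the paths
$\epsilon\mapsto\gamma_0^\epsilon\circ u_0$. This gives a smooth family of Hopf
immersions $F_0^\epsilon$ with
$\Pi\circ F_t^\epsilon=\gamma_t^\epsilon\circ u_0$. Since
$\gamma_0\in\mathcal U$, we have $\W(F_t^\epsilon)\ge\W(F_\infty)$ for all $t$
when $\epsilon$ is small. So Corollary~\ref{nearby} applies.

Thus for each $\delta>0$ there is a time $t_0$, independent of $v$, with the
following property. For each $v$, all sufficiently small $\epsilon$ and all
$t\ge t_0$, the curve $\gamma_t^\epsilon$ is a reparametrized normal graph over
$\gamma_\infty$ whose height satisfies $\|h^\epsilon(t)\|_{C^6}\le\delta$.

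\paragraph{Step 2: a cone condition.}
The heights solve an equation $\partial_th=\mathcal N(s,h,h',\dots,h'''')$. Here
$\mathcal N$ is smooth, vanishes at $h=0$, and has linearization $-4L$ there. So
$w=h^\epsilon-h^0$ solves
\[
 \partial_tw=-4Lw+\sum_{i=0}^4b_i\,\partial_s^iw,\qquad
 \|b_i(t)\|_{C^2}\le C\delta .
\]
Write $w=w_-+w_+$ according to the negative and the nonnegative spectrum of $L$.
Let $-\lambda$ be the negative eigenvalue closest to zero, and put
\[
 q=\|w_-\|_2^2-\|w_+\|_2^2,\qquad
 Y=\langle Lw_+,w_+\rangle-\langle Lw_-,w_-\rangle\ge\lambda\|w_-\|_2^2 .
\]
G\aa rding's inequality gives $\|w_\pm\|_{H^2}^2\le C(Y+\|w\|_2^2)$. Integrating
by parts at most twice in the terms with $b_i$, we get
\[
 \tfrac12\dot q=\langle\partial_tw,w_--w_+\rangle
 \ge4Y-C\delta\,(Y+\|w\|_2^2),
\]
where $C$ depends only on $\gamma_\infty$.

While $q>0$ we have $\|w\|_2^2\le2Y/\lambda$. Fix $\delta$ so small that then
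$\dot q\ge Y\ge\lambda q$. If $q(t_0)>0$, it follows that $q\to\infty$, contrary
to Step~1. So $q(t_0)\le0$. Divide by $\epsilon^2$ and let $\epsilon\to0$. For
every $v$, the function $z_v=\partial_\epsilon h^\epsilon(t_0)|_{\epsilon=0}$
then lies in
\[
 \{z\in L^2:\|z_-\|_2\le\|z_+\|_2\}.
\]
This is a closed proper subset of $L^2$. We reach a contradiction by showing
that the functions $z_v$ are dense.

\paragraph{Step 3: density.}
Write $\partial_t\gamma_t=V\nu$ and
$\partial_\epsilon\gamma_t^\epsilon|_{\epsilon=0}=f\nu+gT$. Let $L_t$ be the
operator \eqref{L} along $\gamma_t$. The normal component of
$\partial_t\partial_\epsilon\gamma=\partial_\epsilon\partial_t\gamma$ reads
$\partial_tf+gV'=-4L_tf+gV'$. Thus
\[
 \partial_tf=-4L_tf,\qquad f(0)=v .
\]
The function $z_v$ is obtained from $f(t_0)$ by composing with a fixed
diffeomorphism and multiplying by a fixed positive function. So it suffices to
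show that the functions $f(t_0)$ are dense in $L^2$.

Let $y_0\in L^2(\mathrm ds_{t_0})$ be orthogonal to all of them. With
$\tau=t_0-t$, solve the adjoint equation
\[
 \partial_\tau y=-4L_ty-kVy=-8y''''+By,\qquad y|_{\tau=0}=y_0 .
\]
Here $B$ has order two and smooth coefficients, and $y$ is smooth for $\tau>0$.
The integral $\int fy\dd s_t$ is constant in time. So $y|_{\tau=t_0}$ is
orthogonal to every $v$, and it vanishes.

We finish with the usual log-convexity argument. Where $I=\int y^2\dd s_t>0$,
put $\Lambda=I^{-1}\int(y'')^2\dd s_t$ and $r=y''''-\Lambda y$. Then
$\langle r,y\rangle=0$ and $\|By\|_2^2\le C(1+\Lambda)I$. The time dependence of
the arclength contributes only terms of size $C(1+\Lambda)I$. Hence
\begin{align*}
 I\,\partial_\tau\Lambda
 &\le2\langle r,\partial_\tau y\rangle+C(1+\Lambda)I\\
 &=-16\|r\|_2^2+2\langle r,By\rangle+C(1+\Lambda)I\le C'(1+\Lambda)I .
\end{align*}
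Also $\partial_\tau I\ge-C(1+\Lambda)I$. If $I>0$ at some $\tau>0$, these two
inequalities keep $\Lambda$ bounded and $I$ positive up to $\tau=t_0$. But $I$
vanishes there. Therefore $I=0$ for all $\tau>0$, and $y_0=0$. This proves the
density, and with it Theorem~\ref{C}(ii). \qed

\section{Removing the symmetry: proof of Theorem~\ref{D}}

By Pinkall's lattice formula \cite{P,AJ}, the domain of $X_2$ is the flat torus
$\R^2/(2\pi\Z)^2$. On a cover of the Clifford torus, the Jacobi operator of $\W$
is $L=\frac12(\Delta+2)(\Delta+4)$, by Weiner's formula \cite{We}. The
eigenvalues of $-\Delta$ are the sums of two integer squares. None of them lies
strictly between $2$ and $4$, so $L\ge0$.

The eigenvalues $2$ and $4$ each have multiplicity four, so $\dim\ker L=8$. The
normal components of the conformal vector fields of $\Sp^3$ lie in $\ker L$. On
the torus $2^{-1/2}(e^{i\alpha},e^{i\beta})$ they are spanned by the real and
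imaginary parts of $e^{i\alpha}$, $e^{i\beta}$ and $e^{i(\alpha\pm\beta)}$.
These eight functions are independent, so they span $\ker L$.

All three conclusions of Lemma~\ref{MB} therefore hold near $X_2$. By
invariance they hold near each reparametrized M\"obius image $F_*$ of $X_2$.

Suppose that $F_t$ converges to such an $F_*$. Choose $l$ and $\delta$ so that
these conclusions hold for all smooth immersions into $\Sp^3$ in the closure of
the ball $\mathcal B$ of Lemma~\ref{trap}. By Lemma~\ref{MB}(c), condition (2)
of Lemma~\ref{trap} holds for every flow in $\Sp^3$. By
Corollary~\ref{nearby}, every flow that starts near $F_0$ eventually stays in
$\mathcal B$ and converges. Its limit is a reparametrized M\"obius image of
$X_2$, by Lemma~\ref{MB}(b). The convergence is exponential, by
Lemma~\ref{MB}(a) and \eqref{tail}. The last assertion of the theorem follows
from Theorem~\ref{C}(ii). \qed

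\end{document}
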